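\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}^4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\DA}{\Delta_{\mathrm A}}
\newcommand{\DR}{\Delta_{\mathrm R}}
\newcommand{\DS}{\Delta_{\mathrm S}}
\newcommand{\g}{\mathsf{g}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An elementary proof of the bulk-to-boundary correspondence\\ for the massive scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}
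\maketitle

\begin{abstract}
On four-dimensional Minkowski spacetime, Costeri, Dappiaggi and Ferrari have projected the observables of a massive scalar field to future null infinity by treating the mass as a perturbation with an infrared cut-off. They showed that the resulting series converges, that its global adiabatic limit is zero, and that a local adiabatic limit yields an injective symplectic map with the same image as the massless projection. We give short proofs of all these statements, starting from Kirchhoff's formula and the textbook properties of Green operators. One weighted supremum bound controls both the series and the global limit. For the latter, we first move the observable along the massive dynamics to the edge of the region where the cut-off equals one. The conclusions are stronger than the original ones: the series converges in $C^\infty_0(\scri)$, and the global limit is attained uniformly to the future of every cut of $\scri$, faster than any inverse power of the cut-off scale.

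\medskip
\noindent{\bf 2020 MSC classes:} 81T05, 81T20, 35L05
\end{abstract}

\tableofcontents

\section{Introduction}\label{Sec: Introduction}

The purpose of this paper is to give an elementary proof of the bulk-to-boundary correspondence for a massive scalar field on Minkowski spacetime $\M$, recently established by Costeri, Dappiaggi and Ferrari \cite{CDF}.

For a massless, conformally coupled field on a suitable asymptotically flat spacetime, taking radiation data embeds the linear observables symplectically into a space of functions on future null infinity $\scri$ \cite{DMP}. Massive fields decay too fast along null directions to leave such data \cite{Winicour,Helfer}. The proposal of \cite{CDF} is to replace the squared mass $m^2$ by $m^2h$, with $h$ a cut-off, to convert each observable into a massless one through the M\o ller map \cite{DHP,DD}, and to project the outcome to $\scri$.

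The main result of \cite{CDF} consists of four statements. For compactly supported $h$, the projected series in $m^2$ converges in the energy norm (Theorem 3.6 there), and its sum is injective on on-shell observables (Theorem 3.7). When $h\to1$ globally, within a controlled class of cut-offs, the sum tends to zero in $\D'(\scri)$ (Theorem 3.10). When the cut-off is removed only near a Cauchy hypersurface, one obtains an injective symplectic map, whose image is that of the massless theory (Theorem 3.13 and Corollary 3.16). We prove these statements, in the same order, as Theorems \ref{Thm: series}, \ref{Thm: kernel}, \ref{Thm: global} and \ref{Thm: local}. We do not revisit the application to Hadamard states or the formal computations for self-interacting fields in \cite{CDF}.

To our knowledge, the original proof is the only one available. It obtains convergence from energy estimates for the Goursat problem on the Einstein static universe, together with the Fourier bounds of \cite[App.~B]{DHP}. Its longest part concerns the global limit. There one constructs a limiting source of non-compact support and pairs it with the adjoint of the massless projection. The pairing and its convergence are justified by decay estimates for that adjoint, non-stationary phase, weighted $L^2$ spaces and a Gr\"onwall energy estimate.

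Our proof needs none of these tools, because of two observations. First, the massless advanced Green operator has norm at most $\lambda^{-2}$ for the supremum norm with weight $e^{\lambda t}$, and the same holds on every set which contains its own causal future. The M\o ller series is therefore dominated by a geometric one. Secondly, the projection depends only on the on-shell class of an observable. We may thus choose a representative supported in a time slab in the far past, just inside the region where $h=1$. The part of it which can influence a given cut of $\scri$ is small, by the decay of the \emph{free} massive field. This part crosses the rest of the support of $h$ in a bounded time, so that the same weighted bound keeps it small.

The individual ingredients are known. Exponentially weighted supremum norms are due to Bielecki \cite{Bielecki}. The expression of the radiation field as an integral over null planes belongs to the theory of Friedlander and of Lax and Phillips \cite{Friedlander,LP}, and its inversion is the Kirchhoff--d'Adh\'emar formula \cite{Penrose}. M\o ller operators for past compact potentials, and their combination with the time-slice property, come from Dappiaggi and Drago \cite{DD}. The use of boosts to gain decay near a light cone goes back to Klainerman \cite{Klainerman}, see also \cite[Prop.~2.7]{DM}. From \cite{CDF} we take the insight that only a bounded range of advanced time matters, and that the cut-off is switched on there within a bounded time. What we add is the change of representative, and the reduction of all estimates involving $h$ to a single bound. Apart from the standard facts listed in Section \ref{Sec: Green}, everything we use is proved below.

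\paragraph*{Synopsis --} Section \ref{Sec: Preliminaries} recalls Green operators, the massless projection and the M\o ller map. In Section \ref{Sec: Massive} we treat in turn a fixed cut-off, the global adiabatic limit and the local one.

\section{Geometric and algebraic preliminaries}\label{Sec: Preliminaries}

We write points of $\M$ as $(t,x)$ and we set $r\doteq|x|$ and $v\doteq t+r$. The function $v$ is non-decreasing along future-directed causal curves. Functions are real-valued, $\D\doteq C^\infty_0(\M)$, and $\langle f,f'\rangle\doteq\int ff'\,dt\,dx$. A mass $m>0$ is fixed throughout.

\subsection{Green operators on Minkowski spacetime}\label{Sec: Green}

A closed set is \emph{past compact} if it meets $J^-(K)$ in a compact set for every compact $K$, and \emph{future compact} if the same holds with $J^+(K)$. The smooth functions with such supports form the spaces $C^\infty_{\mathrm{pc}}$ and $C^\infty_{\mathrm{fc}}$. For $h\in C^\infty(\M)$ let
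\[
P_h\doteq\Box-m^2h,\qquad \Box\doteq-\partial_t^2+\partial_1^2+\partial_2^2+\partial_3^2 .
\]
Thus $P_0$ is the wave operator and $P_1$ is the Klein--Gordon operator of mass $m$. We use the following standard facts, see \cite[Secs.~3.4--3.5]{BGP} and \cite[Secs.~1 and 3]{Baer}.

\begin{enumerate}
\item[(a)] $P_h$ is a bijection of $C^\infty_{\mathrm{fc}}$ and of $C^\infty_{\mathrm{pc}}$. The respective inverses $\DA^h$ and $\DR^h$ satisfy $\supp\Delta^h_{\mathrm{A/R}}f\subset J^\mp(\supp f)$, and $\langle f,\DR^hf'\rangle=\langle\DA^hf,f'\rangle$ for $f,f'\in\D$.
\item[(b)] If $\N\subset\M$ is open and causally convex, the advanced and retarded Green operators of $P_h|_\N$ are unique, and they map $f\in C^\infty_0(\N)$ to $(\Delta^h_{\mathrm{A/R}}f)|_\N$.
\item[(c)] If $\Sigma$ is a Cauchy hypersurface, then $J^+(\Sigma)$ is past compact and $J^-(\Sigma)$ is future compact. Their union is $\M$ and their intersection is $\Sigma$.
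\end{enumerate}

Setting $\DS^h\doteq\DR^h-\DA^h$, the space $\D/P_h\D$ of on-shell linear observables carries the symplectic form
\begin{equation}\label{Eq: sigma}
\sigma_h(f,f')\doteq\langle f,\DS^hf'\rangle=\langle\DA^hf,f'\rangle-\langle f,\DA^hf'\rangle .
\end{equation}
For $h=0$ we drop the superscript, and Kirchhoff's formula for the advanced and retarded potentials reads
\begin{equation}\label{Eq: Kirchhoff}
\Delta_{\mathrm{A/R}}f(t,x)=-\frac1{4\pi}\int_{\R^3}\frac{f(t\pm|y|,x+y)}{|y|}\,dy,\qquad f\in\D .
\end{equation}

\subsection{The massless bulk-to-boundary correspondence}\label{Sec: Massless}

We identify $\scri$ with $\R\times\Sph^2$ by means of Bondi coordinates $(u,\omega)$. Its symplectic form is
\[
\sigma_{\mathscr I}(\psi,\psi')\doteq\int(\psi\,\partial_u\psi'-\psi'\partial_u\psi)\,du\,d\omega=2\int\psi\,\partial_u\psi'\,du\,d\omega,\qquad\psi,\psi'\in C^\infty_0(\scri).
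\]
The {\bf massless projection} of $f\in\D$ is
\begin{equation}\label{Eq: T0}
T_0f(u,\omega)\doteq\lim_{r\to\infty}r\,\DR f(u+r,r\omega)=-\frac1{4\pi}\int_{\R^3}f(u+\omega\cdot y,y)\,dy .
\end{equation}
The second equality follows from Equation \eqref{Eq: Kirchhoff}, since $r-|r\omega-y|\to\omega\cdot y$ uniformly for bounded $y$. If $f$ is supported in $\{|t|+r\le b\}$, then $T_0f$ is supported in $\{|u|\le b\}$. Differentiation under the integral sign then shows that $T_0:\D\to C^\infty_0(\scri)$ is continuous.

\begin{remark}\label{Rem: frames}
In \cite{CDF} the projection is also written in the frame of the Einstein static universe, as the boundary value of $\Omega^{-1}\DR f$ with $\Omega=2(1+u^2)^{-1/2}(1+v^2)^{-1/2}$ and $u=t-r$. This boundary value is $\sqrt{1+u^2}\,T_0f$. The \emph{energy norm} is its norm in $H^1(\Sph^3)$, where $\scri$ is identified with $\Sph^3$ minus two poles through the polar angle $\frac\pi2-\arctan u$. The map $\psi\mapsto\sqrt{1+u^2}\,\psi$ embeds $C^\infty_0(\scri)$ continuously into the space $H_{\scri}$ of \cite{CDF}, which consists of the elements of $H^1(\Sph^3)$ with compact support in $\scri$. It therefore suffices to work in $C^\infty_0(\scri)$.
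\end{remark}

\begin{proposition}\label{Prop: massless}
The kernel of $T_0$ is $P_0\D$, and $\sigma_{\mathscr I}(T_0f,T_0f')=\sigma_0(f,f')$ for all $f,f'\in\D$.
\end{proposition}

\begin{proof}
For $\phi\in C^1(\R)$ and $y\ne0$, polar coordinates give $\int_{\Sph^2}\phi'(\omega\cdot y)\,d\omega=2\pi\bigl(\phi(|y|)-\phi(-|y|)\bigr)/|y|$. Hence, by Equations \eqref{Eq: Kirchhoff} and \eqref{Eq: T0},
\begin{equation}\label{Eq: inversion}
\begin{split}
\DS f(t,x)&=\frac1{8\pi^2}\int_{\R^3}\int_{\Sph^2}(\partial_tf)(t+\omega\cdot y,x+y)\,d\omega\,dy\\
&=-\frac1{2\pi}\int_{\Sph^2}(\partial_uT_0f)(t-\omega\cdot x,\omega)\,d\omega .
\end{split}
\end{equation}
Write this identity for $f'$, integrate it against $f$ and substitute $t=u+\omega\cdot x$. The result is $\sigma_0(f,f')=2\int T_0f\,\partial_uT_0f'\,du\,d\omega$, which is the second claim.

If $T_0f=0$, Equation \eqref{Eq: inversion} gives $\DR f=\DA f$. This function is supported in the compact set $J^+(\supp f)\cap J^-(\supp f)$, so $f\in P_0\D$. Conversely, if $f=P_0q$ with $q\in\D$, then $\DR f=q$ and the limit in Equation \eqref{Eq: T0} is zero.
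\end{proof}

\subsection{The M\o ller map}\label{Sec: Moller}

Let $h\in C^\infty_{\mathrm{pc}}$. By (a), the operators
\begin{equation}\label{Eq: Moller}
G_h\doteq P_0\DA^h=\mathrm{id}+m^2h\DA^h,\qquad G_h^{-1}=P_h\DA=\mathrm{id}-m^2h\DA
\end{equation}
are inverse to each other on $C^\infty_{\mathrm{fc}}$. Both preserve $\D$, because $\supp h\cap J^-(\supp f)$ is compact for $f\in\D$. Thus $G_h$ is a bijection of $\D$, and
\begin{equation}\label{Eq: Moller properties}
G_hP_h=P_0,\qquad \DA G_h=\DA^h,\qquad\supp G_hf\subset\supp f\cup\supp h .
\end{equation}
The {\bf massive projection} with cut-off $h$ is
\[
\Gamma_h\doteq T_0G_h:\D\to C^\infty_0(\scri).
\]

\section{Projection of the massive scalar field}\label{Sec: Massive}

For $f,h\in\D$, the projection of the massive field smeared with $f$ is defined in \cite{CDF} as the formal series
\begin{equation}\label{Eq: series}
\sum_{n\ge0}m^{2n}\,T_0(h\DA)^nf .
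\end{equation}
We show first that its sum is $\Gamma_hf$, and then we remove the cut-off.

\subsection{The projection with a fixed cut-off}

For $\lambda>0$ and $F\subset\M$, set $|f|_{\lambda,F}\doteq\sup_Fe^{\lambda t}|f|$. All our estimates involving $h$ come from the following bound.

\begin{lemma}\label{Lem: weight}
If $J^+(F)\subset F$, then $|\DA f|_{\lambda,F}\le\lambda^{-2}|f|_{\lambda,F}$ for every $f\in\D$.
\end{lemma}

\begin{proof}
If $(t,x)\in F$, then $(t+|y|,x+y)\in F$ for all $y$. By Equation \eqref{Eq: Kirchhoff},
\[
e^{\lambda t}|\DA f(t,x)|\le|f|_{\lambda,F}\int_{\R^3}\frac{e^{-\lambda|y|}}{4\pi|y|}\,dy=\lambda^{-2}|f|_{\lambda,F}.\qedhere
\]
\end{proof}

\begin{theorem}\label{Thm: series}
For all $f,h\in\D$, the series \eqref{Eq: series} converges to $\Gamma_hf$ in $C^\infty_0(\scri)$, and hence in the energy norm.
\end{theorem}

\begin{proof}
Let $B\doteq m^2h\DA$. Fix $k\in\mathbb N$ and equip $\D$ with the norm $\max_{|\alpha|\le k}|\partial^\alpha f|_{\lambda,\M}$. Since $\DA$ commutes with derivatives, Lemma \ref{Lem: weight} and the Leibniz rule bound the norm of $B$ by $2^km^2\|h\|_{C^k}\lambda^{-2}$. Choose $\lambda$ so that this is less than one. By Equation \eqref{Eq: Moller} we have $f=(\mathrm{id}-B)G_hf$, whence
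\[
G_hf-\sum_{n<N}B^nf=B^NG_hf\longrightarrow0\qquad\text{as }N\to\infty .
\]
All these functions are supported in the compact set $\supp f\cup\supp h$, on which $e^{\lambda t}$ has a positive lower bound. The convergence thus holds in $C^k$ for every $k$, and therefore in $\D$. Now apply the continuous map $T_0$ and Remark \ref{Rem: frames}.
\end{proof}

We state the next result for past compact cut-offs, so that it also serves for the local limit.

\begin{theorem}\label{Thm: kernel}
For every $h\in C^\infty_{\mathrm{pc}}$, and in particular for $h\in\D$,
\[
\ker\Gamma_h=P_h\D,\qquad\operatorname{Im}\Gamma_h=\operatorname{Im}T_0,\qquad\sigma_{\mathscr I}(\Gamma_hf,\Gamma_hf')=\sigma_h(f,f')\quad\text{for all }f,f'\in\D .
\]
Hence $\Gamma_h$ induces an injective symplectic map on $\D/P_h\D$.
\end{theorem}

\begin{proof}
The bijection $G_h$ of $\D$ maps $P_h\D$ onto $P_0\D=\ker T_0$, which gives the first two identities. Set $a\doteq\DA^hf=\DA G_hf$ and define $a'$ likewise. By Equation \eqref{Eq: sigma},
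\[
\sigma_0(G_hf,G_hf')=\langle a,f'+m^2ha'\rangle-\langle f+m^2ha,a'\rangle=\langle a,f'\rangle-\langle f,a'\rangle=\sigma_h(f,f').
\]
Proposition \ref{Prop: massless} now gives the third identity.
\end{proof}

\subsection{The global adiabatic limit}

We need one property of the free massive field. Let $\mathscr S$ be the space of smooth solutions of $\Box w=m^2w$ which are supported in $J^+(K)\cup J^-(K)$ for some compact $K$.

\begin{lemma}\label{Lem: decay}
For all $w\in\mathscr S$, $b>0$ and $N\in\mathbb N_0$, the function $t^Nw$ is bounded on $\{|v|\le b\}$.
\end{lemma}

\begin{proof}
We argue by induction on $N$, for all $w$ at once. The spatial Fourier transform solves $\partial_t^2\widehat w=-(|\xi|^2+m^2)\widehat w$, so that $|\widehat w(t,\xi)|\le|\widehat w(0,\xi)|+m^{-1}|\partial_t\widehat w(0,\xi)|$. The right-hand side is integrable, hence $w$ is bounded. This is the case $N=0$.

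The derivatives $\partial_t,\partial_j$ and the boosts $L_j\doteq t\partial_j+x_j\partial_t$ commute with $\Box$, so they preserve $\mathscr S$. Writing $x=r\theta$ with $\theta\in\Sph^2$ and expanding $L_j$, we find
\[
m^2t\,w=t\,\Box w=\sum_{j=1}^3\bigl(L_j\partial_jw+\theta_j\,L_j\partial_tw-v\,\theta_j\,\partial_j\partial_tw\bigr)-v\,\partial_t^2w .
\]
On $\{|v|\le b\}$ this expresses $tw$ as a combination of finitely many elements of $\mathscr S$ with bounded coefficients. Multiplying by $t^N$ gives the inductive step.
\end{proof}

The cut-offs of \cite{CDF} are adapted to the compact sets
\[
K_R\doteq\bigl\{|t\pm\sqrt{1+r^2}|\le R\text{ for both signs}\bigr\}=\bigl\{|t|+\sqrt{1+r^2}\le R\bigr\}.
\]
We only use the inclusions $\{|t|+r\le R-1\}\subset K_R\subset\{|t|+r\le R\}$.

\begin{theorem}\label{Thm: global}
Let $C>0$ and let $\{h_R\}_{R\ge R_0}\subset\D$ satisfy $0\le h_R\le1$, $h_R=1$ on $K_R$ and $\supp h_R\subset K_{R+C}$. Then, for all $f\in\D$, $b>0$ and $N\in\mathbb N$,
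\[
\sup_{u\ge-b,\ \omega\in\Sph^2}|\Gamma_{h_R}f(u,\omega)|=\mathcal O(R^{-N})\qquad\text{as }R\to\infty .
\]
In particular, $\Gamma_{h_R}f\to0$ in $\D'(\scri)$.
\end{theorem}

\begin{proof}
Increasing $b$, we may assume that $\supp f\subset\{|t|+r\le b\}$. Then $a\doteq\DA^1f$ is supported in $\{v\le b\}$, and for $t<-b$ it coincides with $-\DS^1f\in\mathscr S$. Let $F\doteq\{v\ge-b\}$, so that $J^+(F)\subset F$. Define $T$ by $R=2T+b+1$ and take $R$ so large that $T>b+1$.

\medskip
\noindent\textbf{Step 1: Moving the observable to time $-T$.} Fix $\zeta\in C^\infty(\R)$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set $q\doteq\zeta(t+T)\,a$. On $\supp q$ we have $v\le b$ and $t\ge-T$, hence
\[
|t|+r=\max\{v,v-2t\}\le b+2T=R-1 .
\]
Thus $q\in\D$ is supported in $K_R$, and $P_1q=P_{h_R}q$. Since $\zeta(t+T)=1$ on $\supp f$, Theorem \ref{Thm: kernel} gives
\[
\Gamma_{h_R}f=\Gamma_{h_R}f_R,\qquad f_R\doteq f-P_1q=\zeta''(t+T)\,a+2\zeta'(t+T)\,\partial_ta .
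\]
The function $f_R$ is supported in $K_R\cap\{v\le b,\ -T\le t\le1-T\}$, where $t<-b$. Applying Lemma \ref{Lem: decay} to $\DS^1f$ and $\partial_t\DS^1f$, we obtain
\begin{equation}\label{Eq: epsilon}
\varepsilon_R\doteq\sup_F|f_R|=\mathcal O(R^{-N})\qquad\text{for every }N .
\end{equation}

\noindent\textbf{Step 2: Projecting the new representative.} The function $s_R\doteq G_{h_R}f_R\in\D$ is supported in $K_{R+C}$ and it solves $s_R=f_R+m^2h_R\DA s_R$, by Equations \eqref{Eq: Moller properties} and \eqref{Eq: Moller}. Lemma \ref{Lem: weight} with $\lambda=2m$ gives $|s_R|_{2m,F}\le|f_R|_{2m,F}+\frac14|s_R|_{2m,F}$, and so
\[
|s_R|_{2m,F}\le\tfrac43\,e^{2m(1-T)}\varepsilon_R .
\]
On $F\cap K_{R+C}$ we have $2t=v+(t-r)\ge-b-R-C$. Removing the weight therefore yields
\[
\sup_F|s_R|\le\tfrac43\,e^{m(2-2T+b+R+C)}\varepsilon_R=\tfrac43\,e^{m(2b+C+3)}\varepsilon_R .
\]
If $u\ge-b$, every point $(u+\omega\cdot y,y)$ lies in $F$, and $s_R$ vanishes there unless $|y|\le R+C$. By Equation \eqref{Eq: T0},
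\begin{equation}\label{Eq: final}
|\Gamma_{h_R}f(u,\omega)|=|T_0s_R(u,\omega)|\le\tfrac49\,(R+C)^3\,e^{m(2b+C+3)}\,\varepsilon_R .
\end{equation}
The claim follows from Equation \eqref{Eq: epsilon}.
\end{proof}

\begin{remark}
The number $\varepsilon_R$ depends neither on $h_R$ nor on $C$. Hence Equation \eqref{Eq: final} is uniform over the admissible cut-offs, and the theorem remains true if $C=\mathcal O(\log R)$.
\end{remark}

\subsection{The local adiabatic limit}

The correspondence for the massive theory now follows from Theorem \ref{Thm: kernel} by considering supports.

\begin{theorem}\label{Thm: local}
Let $\N\subset\M$ be an open, causally convex neighbourhood of a Cauchy hypersurface $\Sigma$, and let $\g\in C^\infty_{\mathrm{pc}}$ be equal to $1$ on $\N$. Then
\[
\Gamma_{\g,\N}:\frac{C^\infty_0(\N)}{P_1C^\infty_0(\N)}\to C^\infty_0(\scri),\qquad[f]\mapsto T_0G_\g f,
\]
is well-defined, injective and symplectic, and its image is $\operatorname{Im}T_0$. Moreover, if $f\in C^\infty_0(\N)$ and if $h_R\in\D$ agrees with $\g$ on $J^-(\supp f)$ for all large $R$, then $\Gamma_{h_R}f=\Gamma_{\g,\N}[f]$ for all large $R$.
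\end{theorem}

\begin{proof}
We saw in Section \ref{Sec: Moller} that $G_\g f\in\D$. On $\N$ we have $P_\g=P_1$. By (b), the restriction of $\sigma_\g$ to $C^\infty_0(\N)$ is thus the symplectic form of the massive field on $\N$. Theorem \ref{Thm: kernel} then shows that $\Gamma_{\g,\N}$ is well-defined and symplectic.

If $\Gamma_{\g,\N}[f]=0$, the same theorem gives $f=P_\g q$ with $q\in\D$. Then $q=\DR^\g f=\DA^\g f$ is supported in $J^+(\supp f)\cap J^-(\supp f)$, which lies in $\N$ by causal convexity. Hence $[f]=0$.

To determine the image we use the usual time-slice argument. By (c), the closed sets $A_\pm\doteq J^\pm(\Sigma)\setminus\N$ cover $\M\setminus\N$, and $A_\pm$ is disjoint from $J^\mp(\Sigma)$. Choose smooth functions $\zeta_\pm$ equal to $1$ near $A_\pm$ and to $0$ near $J^\mp(\Sigma)$. For any $f\in\D$, the function
\[
q\doteq\zeta_+\DA^\g f+\zeta_-\DR^\g f
\]
has compact support by (c), and $P_\g q=f$ near $A_+\cup A_-$. So $f-P_\g q$ lies in $C^\infty_0(\N)$ and has the same image as $f$ under $\Gamma_\g$. This proves that $\operatorname{Im}\Gamma_{\g,\N}=\operatorname{Im}\Gamma_\g=\operatorname{Im}T_0$.

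Finally, suppose that $h_R=\g$ on $J^-(\supp f)$. This set contains the support of $a\doteq\DA^\g f$, so $P_{h_R}a=f$. By (a) we get $\DA^{h_R}f=a$, whence $G_{h_R}f=P_0a=G_\g f$.
\end{proof}

\begin{remark}
Our hypothesis on $h_R$ is the one used in the proof of \cite[Thm.~3.13]{CDF}. The statement there speaks of compact approximations of $\g$ which eventually agree with it on the compact set $E\doteq J^-(\supp f)\cap\supp\g$. The two conditions coincide when $\supp h_R\subset\supp\g$.

Agreement on $E$ alone would not suffice. Indeed, let $[f]\ne0$ and let $h\in\D$ equal $\g$ on $J^-(\supp f)$. Then $a=\DA^\g f=\DA^hf$ is not compactly supported, so it has no zeros on some closed ball lying at earlier times than $E\cup\supp h$. Take $s\in\D$ supported in this ball, with $\int s\ne0$, and so small that $a'\doteq a+\DA s$ has no zeros there either. The function $h'\doteq h+s/(m^2a')\in\D$ still equals $\g$ on $E$. Since $h\DA s=0$, we have $P_{h'}a'=f$, and therefore $\Gamma_{h'}f=T_0P_0a'=\Gamma_hf+T_0s$. Here $T_0s\ne0$, because $s\notin P_0\D$.
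\end{remark}

\end{document}
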